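\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\bHam}{\overline{\operatorname{Ham}}}
\newcommand{\Hameo}{\operatorname{Hameo}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bN}{\overline{\mathcal{N}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nn}{\mathsf{n}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
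\newtheorem{cor}[theorem]{Corollary}

\title[Fragmentation and normal subgroups of hameomorphism groups]{Fragmentation and normal subgroups of hameomorphism groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mak and Trifa proved that the group of hameomorphisms of a closed surface is not simple, and that neither is the kernel of the Calabi homomorphism on the hameomorphisms of a surface with boundary. We show that all these groups have the same normal subgroup structure. Intersection with the group of an embedded disc gives a bijection between normal subgroups, and the proper quotients, in particular the abelianization, do not depend on the surface. The main step is a fragmentation lemma for hameomorphisms of surfaces. It rests on a comparison between the Hofer norms of a sphere and of a twice punctured sphere, which we prove using holomorphic sections of a Hamiltonian fibration.
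\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface, with or without boundary, and let $\omega$ be an area form on it. By a theorem of Banyaga \cite{Ban}, the group $\Ham(\Sigma)$ of Hamiltonian diffeomorphisms supported in the interior is simple if $\Sigma$ is closed. If $\Sigma$ has boundary, the kernel of the Calabi homomorphism $\Cal:\Ham(\Sigma)\to\R$ is simple.

Oh and M\"uller \cite{OM} introduced the group $\Hameo(\Sigma)$ of hameomorphisms, which lies between $\Ham(\Sigma)$ and its $C^0$-closure $\bHam(\Sigma)$, and asked whether Banyaga's theorem holds for it. The Calabi homomorphism extends canonically to hameomorphisms \cite{CGHMSS1}, so the group in question is
\[
\Gamma(\Sigma):=\begin{cases}\Hameo(\Sigma)&\text{if }\partial\Sigma=\emptyset,\\ \Hameo(\Sigma)\cap\Ker(\Cal)&\text{if }\partial\Sigma\neq\emptyset.\end{cases}
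\]
It is now known that $\Gamma(\Sigma)$ is never simple. The aim of this paper is to compare all of its normal subgroups as $\Sigma$ varies.

\subsection{Known results on non-simplicity}

The following results were obtained from the asymptotics of link spectral invariants.
\begin{enumerate}
\item\label{k:disc} Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS2} showed that $\Gamma(D^2)$ and $\Gamma(S^2)$ surject onto $\R$, and that $\Cal$ extends to $\bHam(D^2)$.
\item\label{k:MT} Mak and Trifa \cite[Theorems 2--4]{MT} showed that $\Gamma(\Sigma)$ is not simple for any $\Sigma$, and that $\Cal$ extends to $\bHam(\Sigma)$ whenever $\partial\Sigma\ne\emptyset$.
\item Edtmair \cite[Theorem F]{Edt} improved the remainder $O(k^{-1/2})$ in the Weyl law used in \cite{MT} to the sharp bound $O(k^{-1})$, in every genus.
\end{enumerate}
The normal subgroups in (\ref{k:disc}) and (\ref{k:MT}) are built from invariants attached to the particular surface. These works do not tell whether a surface of positive genus carries more normal subgroups than the disc, or fewer.

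\subsection{Main results for arbitrary surfaces}

By a \emph{disc} in $\Sigma$ we mean an open subset of the interior which is diffeomorphic to $\R^2$. The groups attached to a disc $D$ consist of compactly supported maps; after rescaling the area, they are those of $D^2$. We write $G^{\ab}$ for the abelianization of a group $G$.

\begin{theorem}\label{thm:main}
For every disc $D\subset\Sigma$, the inclusion induces an isomorphism
\[\Gamma(D)^{\ab}\xrightarrow{\ \sim\ }\Gamma(\Sigma)^{\ab}.\]
The map $N\mapsto N\cap\Gamma(D)$ is a bijection from the normal subgroups of $\Gamma(\Sigma)$ to those of $\Gamma(D)$, and $\Gamma(\Sigma)/N\cong\Gamma(D)/(N\cap\Gamma(D))$ for $N\ne\{\Id\}$.
\end{theorem}

Thus the lattice of normal subgroups of $\Gamma(\Sigma)$ depends neither on the genus, nor on the boundary, nor on the area. By (\ref{k:disc}), every $\Gamma(\Sigma)$ surjects onto $\R$. We also treat the two larger groups.

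\begin{theorem}\label{thm:ab}
Let $D\subset\Sigma$ be a disc, and let $\cG$ stand for either $\Hameo$ or $\bHam$.
\begin{enumerate}[label=(\roman*)]
\item If $\partial\Sigma\neq\emptyset$, then $\cG(D)^{\ab}\to\cG(\Sigma)^{\ab}$ is an isomorphism.
\item If $\Sigma$ is closed, this map is onto. Its kernel is the image of $\Ham(D)$, which is isomorphic to $\R$.
\item In both cases $\Hameo(\Sigma)\cap\bHam(D)=\Hameo(D)$, and
\[\bHam(D)/\Hameo(D)\cong\bHam(\Sigma)/\Hameo(\Sigma).\]
\end{enumerate}
\end{theorem}

In particular, if $\partial\Sigma\ne\emptyset$, \emph{every} extension of $\Cal$ to $\bHam(D)$ is the restriction of a unique extension of $\Cal$ to $\bHam(\Sigma)$. The three theorems in (\ref{k:MT}) therefore follow from the case of the disc.

For $\bHam$, statements (i) and (ii) are what the theory of Mather and Thurston \cite{Th} and its volume-preserving version \cite{McD} lead one to expect, and our proof is an elementary gluing argument. The difficulty lies with $\Hameo$, for which the fragmentation lemma has been missing; the question is raised by Kawasaki in \cite[Section 2]{Kaw}. We settle it for surfaces.

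\begin{theorem}\label{thm:frag}
Let $\cU$ be an open cover of the interior of $\Sigma$. Then $\Hameo(\Sigma)$ is generated by the groups $\Hameo(B)$, where $B$ ranges over the discs contained in members of $\cU$.
\end{theorem}

This follows from a statement about diffeomorphisms. Fix a Riemannian distance $d$ on $\Sigma$. For a homeomorphism $f$ and a Hamiltonian $H$, put
\[|f|:=\max_x d(x,f(x)),\qquad \|H\|:=\int_0^1\max|H_t|\,dt.\]
For a compact subset $K$ of the interior, let $\Ham_K$ be the group of time-one maps of Hamiltonians supported in $K$. For $f\in\Ham_K$, put
\[\|f\|_K:=\inf\Big\{\|H\|+\max_t|\phi_H^t|\ :\ H\text{ is supported in }K,\ \phi_H^1=f\Big\}.\]

\begin{theorem}\label{thm:control}
Given $K$ and $\cU$, there are discs $B_1,\dots,B_m$, each contained in a member of $\cU$, and compact sets $K_i\subset B_i$ with the following property. For every $\eps>0$ there is $\delta>0$ such that each $f\in\Ham_K$ with $\|f\|_K<\delta$ is a product $f_1\cdots f_m$ with $f_i\in\Ham_{K_i}$ and $\|f_i\|_{K_i}<\eps$.
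\end{theorem}

Multiplying a Hamiltonian by a cut-off function keeps the energy small but destroys the $C^0$ control. The known $C^0$ fragmentation results \cite{EPP,Sey,Ser} keep the $C^0$ control but give no bound on the energy. We obtain both at once with the help of the following estimate.

\begin{theorem}\label{thm:puncture}
Let $U_+,U_-$ be disjoint discs in $(S^2,\omega)$ and let $q_\pm\in U_\pm$. There are $\eps_0,C>0$ with the following property. Suppose that $\|H\|<\eps\leqslant\eps_0$ and that $\phi_H^1$ is the identity on $U_+\cup U_-$. Then $\phi_H^1=\phi_{H'}^1$ for a Hamiltonian $H'$ such that $\|H'\|\leqslant C\eps$ and each $H'_t$ is constant near $q_+$ and near $q_-$, on neighborhoods independent of $t$.
\end{theorem}

Two questions are not settled here. We do not compute the group $\Gamma(D)^{\ab}$, to which Theorem \ref{thm:main} reduces the classification of normal subgroups. Moreover, we use the definition of hameomorphisms in \cite{OM,CGHMSS2,MT}, in which whole isotopies converge. Our proof does not cover finite energy homeomorphisms, nor the weaker notion of hameomorphism in \cite{CGHMSS1}.

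\subsection*{Structure of the paper}
Section \ref{s:pre} fixes notation and treats $C^0$ fragmentation and the passage to limits. In Section \ref{s:control} we deduce Theorem \ref{thm:control} from Theorem \ref{thm:puncture}. Theorems \ref{thm:frag}, \ref{thm:ab} and \ref{thm:main} are proved in Section \ref{s:proofs}, and Theorem \ref{thm:puncture} in Section \ref{s:puncture}.

\section{Preliminaries}\label{s:pre}

\subsection{Subgroups of $\bHam(\Sigma)$}

Open and compact subsets of $\Sigma$ are understood to lie in its interior. We use the following conventions.
\begin{itemize}
\item The flow $\phi_H^t$ is defined by $\omega(X_H,\cdot)=dH_t$. The path $\phi^t_H\phi^t_{H'}$ is generated by $H_t+H'_t\circ(\phi_H^t)^{-1}$.
\item $\|H\|$ is within a factor $2$ of the usual Hofer norm, provided that $H_t$ is normalized to have mean zero when $\Sigma$ is closed.
\item The uniform distance between $f$ and $g$ is $|fg^{-1}|$. Both $|\cdot|$ and $\|\cdot\|_K$ are subadditive and invariant under inversion.
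\item $[f,g]=fgf^{-1}g^{-1}$.
\end{itemize}

\begin{definition}
The group $\bHam_K$ consists of the homeomorphisms that are uniform limits of elements of $\Ham_K$. Such a homeomorphism belongs to $\Hameo_K$ if it is the endpoint of an isotopy $(\psi^t)$ for which there is a $\|\cdot\|$-Cauchy sequence of Hamiltonians $H_n$, supported in $K$, with $\phi^t_{H_n}(x)\to\psi^t(x)$ uniformly in $(t,x)$.

For an open set $U$, the groups $\Ham(U)$, $\bHam(U)$ and $\Hameo(U)$ are the corresponding unions over all compact $K\subset U$. Taking for $U$ the interior of $\Sigma$ gives the groups attached to $\Sigma$.
\end{definition}

We use the following known facts, in which $S$ is a connected open set.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:ban} For any open cover of $S$, the group $\Ham(S)$ is generated by the groups $\Ham(U)$ of the members of the cover. Its commutator subgroup is $\Ham(S)$ if $S$ is a closed surface, and $\Ker(\Cal)$ otherwise \cite{Ban}. Here $\Cal(\phi^1_H)=\int_0^1\int H_t\,\omega\,dt$.

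\item\label{F:moser} If $B\subset S$ is a disc and $e:B\to S$ is a symplectic embedding, then on any compact subset of $B$ the map $e$ agrees with an element of $\Ham(S)$. A disc, or a compact planar surface, embeds symplectically in any disc of larger area. Both statements follow from Moser's argument.

\item\label{F:fathi} If $S$ is the interior of a compact surface, $\bHam(S)$ is the kernel of the mass-flow homomorphism, which on diffeomorphisms is dual to the flux; see \cite{Fa} and \cite[Section 2.3]{CGHMSS1}. We need three consequences. For a disc $B$, the group $\bHam(B)$ contains all compactly supported area-preserving homeomorphisms of $B$. A diffeomorphism in $\bHam(S)$ lies in $\Ham(S)$. A compactly supported area-preserving homeomorphism of an annulus $A$ is the product of a smooth twist map and an element of $\bHam(A)$.

\item\label{F:hameo} $\Hameo(S)$ is a normal subgroup of $\bHam(S)$ \cite{OM}. If $S$ is not closed, the formula $\lim\Cal(\phi^1_{H_n})$ extends $\Cal$ to a homomorphism on $\Hameo(S)$ \cite[Theorem 1.4]{CGHMSS1}.

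\item\label{F:ext} The extension lemmas of Entov, Polterovich and Py \cite[Section 1.6.1, Lemmas 2 and 3]{EPP}; see also \cite{Sey,Ser}. Let $P_1\subset P_2\subset P_3$ be either closed discs, each in the interior of the next, or rectangles $[0,1]\times[-c_i,c_i]$ with $c_1<c_2<c_3$. Let $f:P_2\to P_3$ be a smooth area-preserving embedding. In the case of rectangles, assume that $f$ is the identity near the two vertical sides and that the signed area between $[0,1]\times\{0\}$ and its image is zero. If $|f|$ is small, then $f|_{P_1}$ extends to a Hamiltonian diffeomorphism $g$ supported in the interior of $P_3$, and $|g|\to0$ as $|f|\to0$.
\end{enumerate}

\subsection{Fragmentation and limits}

Let $\nn_K$ denote either $|\cdot|$ or $\|\cdot\|_K$. We say that $K$ \emph{fragments over $K_1,\dots,K_m$ for $\nn$} if, for every $\eps>0$, there is $\delta>0$ such that each $f\in\Ham_K$ with $\nn_K(f)<\delta$ is a product $f_1\cdots f_m$ with $f_i\in\Ham_{K_i}$ and $\nn_{K_i}(f_i)<\eps$.

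\begin{lemma}\label{l:C0}
Let $\cU$ be an open cover of a connected open set $S$, and let $K\subset S$ be compact. Then $K$ fragments for $|\cdot|$ over finitely many compact subsets of discs, each disc being contained in a member of $\cU$.
\end{lemma}

\begin{proof}
If $S$ is a closed surface, this is \cite[Theorem 1]{Ser}. Otherwise we argue as in \cite{EPP}. Choose a compact connected subsurface $S_0\subset S$ containing $K$ in its interior. Choose disjoint proper arcs cutting $S_0$ into a disc, and disjoint rectangles around them. For $f\in\Ham_K$, the signed area between each arc and its image vanishes. If $|f|$ is small, \ref{F:ext} gives a small $g$, supported in the rectangles, which equals $f$ on fixed neighborhoods of the arcs. Then $g^{-1}f$ is small and is supported in a fixed compact subset of a disc in $S$.

We may therefore assume that $S$ is a disc and that $K$ is a square in it. Cutting in the same way along many horizontal segments gives factors supported in thin strips. Cutting each strip along many vertical segments gives factors supported in rectangles smaller than a Lebesgue number of $\cU$.
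\end{proof}

Call a sequence $g_n\in\Ham_K$ \emph{$\nn$-Cauchy} if $\nn_K(g_n^{-1}g_{n'})$ and $\nn_K(g_ng_{n'}^{-1})$ tend to $0$ as $n,n'\to\infty$. Such a sequence converges uniformly to a homeomorphism. The next lemma is an explicit form of a familiar Baire category argument for complete groups.

\begin{lemma}\label{l:limit}
Suppose that $K$ fragments over $K_1,\dots,K_m$ for $\nn$, and let $K_i'$ be a compact neighborhood of $K_i$. For every $\eps>0$ there is $\delta>0$ with the following property. If $(g_n)$ is $\nn$-Cauchy and $\nn_K(g_n)<\delta$ for all $n$, then its limit can be written as
\[g=a_1\cdots a_m\,(b_1\cdots b_m)^{-1},\qquad a_i,b_i\in\bHam_{K'_i},\quad |a_i|,|b_i|\leqslant\eps.\]
If $\nn=\|\cdot\|$, then moreover $a_i,b_i\in\Hameo_{K_i'}$.
\end{lemma}

\begin{proof}
We may assume that the $m\eps$-neighborhood of $K_i$ lies in $K_i'$. Call a tuple $a=(a_1,\dots,a_m)$ \emph{admissible} if $a_i\in\Ham_{K_i'}$ and $|a_i|<\eps$, and put $\pi(a)=a_1\cdots a_m$.

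Given an admissible $a$ and $\eta>0$, there is $\delta(a,\eta)>0$ such that, whenever $\nn_K(f)<\delta(a,\eta)$, we have $\pi(a)f=\pi(a')$ for an admissible $a'$ with
\begin{equation}\label{e:step}
\nn_{K_i'}(a_i^{-1}a_i')<\eta,\qquad |a_i'a_i^{-1}|<\eta .
\end{equation}
Indeed, fragment $f=f_1\cdots f_m$ and put $a_i'=a_ic_if_ic_i^{-1}$, where $c_i=a_{i+1}\cdots a_m$. Then $\pi(a')=\pi(a)f$ and $c_i(K_i)\subset K_i'$. The inequalities follow from the uniform continuity of the fixed maps $a_i$ and $c_i$.

Start with $h_0=\Id$ and with trivial tuples $a$ and $b$, and let $\delta=\delta(a,1)$. We choose a subsequence $h_j=g_{n_j}$ and update the tuples so that after step $j$ the maps $x=\pi(a)$ and $y=\pi(b)$ lie in $\Ham_K$ and satisfy $h_j=xy^{-1}$. For $j$ odd we replace $x$ by $xf$, where $f=x^{-1}h_jh_{j-1}^{-1}x$. For $j$ even we replace $y$ by $yf$, where $f=y^{-1}h_j^{-1}h_{j-1}y$. In each case we apply \eqref{e:step} with $\eta=2^{1-j}$.

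Step $1$ is possible by the choice of $\delta$. The tuple modified at step $j+1$ is not modified at step $j$, so it is known before $n_j$ is chosen. By the Cauchy property, we can take $n_j$ so large that step $j+1$ is possible for every choice of $n_{j+1}>n_j$.

Let $\alpha_0=\Id,\alpha_1,\dots$ be the successive values of one entry of one of the tuples. By \eqref{e:step}, both $(\alpha_k)$ and $(\alpha_k^{-1})$ are uniformly Cauchy, so $\alpha_k$ converges to a homeomorphism $\alpha$. This gives the factorization of $g$.

If $\nn=\|\cdot\|$, then $\alpha_k^{-1}\alpha_{k+1}=\phi^1_{F_k}$ with $F_k$ supported in $K_i'$ and $\sum_k(\|F_k\|+\max_t|\phi^t_{F_k}|)<\infty$. Run the path $\alpha_k\phi^t_{F_k}$ during the time interval $[1-2^{-k},1-2^{-k-1}]$, reparametrized so as to be stationary near the endpoints. These paths converge uniformly to $\alpha$ as $k\to\infty$. Hence the finite concatenations converge uniformly to an isotopy ending at $\alpha$, and their Hamiltonians form a Cauchy sequence. So $\alpha\in\Hameo_{K_i'}$.
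\end{proof}

Combining Lemmas \ref{l:C0} and \ref{l:limit} with \ref{F:ban} gives the following known statement (cf. \cite{Fa,Ser}).

\begin{cor}\label{c:C0}
Let $S$, $\cU$ and $K$ be as in Lemma \ref{l:C0}. Every sequence in $\bHam_K$ tending to $\Id$ is, for large indices, a finite product of sequences tending to $\Id$, each supported in a fixed compact subset of a disc contained in a member of $\cU$. The groups $\bHam(B)$ of such discs generate $\bHam(S)$.
\end{cor}

\subsection{The commutator subgroup}

We recall the argument of Higman and Epstein \cite{Eps} in the form that we need; compare \cite[Proposition 2.2]{CGHS} and \cite{CGHMSS2}.

\begin{lemma}\label{l:higman}
Let $S$ be a connected open set, $G=\bHam(S)$ and $G'=[G,G]$. Every non-trivial subgroup $N\subset G$ normalized by $G'$ contains $G'$.
\end{lemma}

\begin{proof}
Choose $h\in N$ and a disc $B_0$ with $h(B_0)\cap B_0=\emptyset$. Choose disjoint discs $B,B_1,B_2\subset B_0$ of equal area. Given $f,g\in\bHam(B)$, take $k_1,k_2\in\Ham(B_0)$ moving $\supp f$ into $B_1$ and $\supp g$ into $B_2$ respectively. The maps $\tilde f=[f,k_1]$ and $\tilde g=[g,k_2]$ lie in $G'$ and are supported in $B_0$. Therefore
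\[[f,g]=[\tilde f,\tilde g]=[[\tilde f,h],\tilde g]\in N.\]

Let $B'\subset S$ be a disc of area less than $\Area(B)$. By \ref{F:moser}, any compact subset of $B'$ is moved into $B$ by some $k\in\Ham(S)$. Composing $k$ with an element of $\Ham(B)$ if necessary, we may assume by \ref{F:ban} that $k\in G'$. So $N$ contains the subgroup $M$ generated by the commutator subgroups of all these groups $\bHam(B')$, and $M$ is normal in $G$. By Corollary \ref{c:C0}, $G$ is generated by the groups of the discs of a cover so fine that any two intersecting members lie in such a disc $B'$. These groups commute modulo $M$, so $G'\subset M$.
\end{proof}

By the lemma and \ref{F:hameo}, $\Hameo(S)$ contains $G'$. If $G'\subset\cG\subset G$, the lemma shows that $[\cG,\cG]=G'$, and that the non-trivial normal subgroups of $\cG$ are exactly the subgroups containing $G'$. In particular
\begin{equation}\label{e:incl}
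\Gamma(S)^{\ab}\subset\Hameo(S)^{\ab}\subset\bHam(S)^{\ab},
\end{equation}
all three groups being quotients by $G'$.

\section{Fragmentation with control of the energy}\label{s:control}

In this section we prove Theorem \ref{thm:control}, assuming Theorem \ref{thm:puncture}.

\subsection{Null sequences}

We identify sequences which agree for large indices, and we multiply sequences termwise.

\begin{definition}
For an open set $U$, we define groups $\cH(U)\subset\cW(U)\subset\cN(U)$ of sequences $f_n=\phi^1_{H_n}$, where the $H_n$ are supported in a common compact subset of $U$:
\begin{itemize}
\item $(f_n)\in\cN(U)$ if $|f_n|\to0$;
\item $(f_n)\in\cW(U)$ if $|f_n|\to0$ and the $H_n$ can be chosen with $\|H_n\|\to0$;
\item $(f_n)\in\cH(U)$ if the $H_n$ can be chosen with $\|H_n\|\to0$ and $\max_t|\phi^t_{H_n}|\to0$.
\end{itemize}
For a family $\cU$ of open sets, $\cH_\cU$ is the group generated by the $\cH(U)$ with $U\in\cU$.
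\end{definition}

Conjugation by a sequence tending to $\Id$ preserves $\|H_n\|$ and the $C^0$ condition, and it moves supports by an amount tending to $0$. Hence $\cH(U)$ and $\cH_\cU$ are normal in $\cN(\Sigma)$.

The next lemma is a variant of the fact that a $C^0$-small map is Hofer-close to a map with small support; see \cite[Lemma 4.6]{CGHS} and the version of Sikorav's trick in \cite{Buh}.

\begin{lemma}\label{l:sweep}
Let $\cU$ be an open cover of a connected open set $S$.
\begin{enumerate}[label=(\roman*)]
\item If $f\in\Ham(S)$ and $v\in\cN(S)$, then $fvf^{-1}\equiv v$ modulo $\cH_\cU$.
\item For every disc $B\subset S$ we have $\cN(S)=\cH_\cU\,\cN(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), by \ref{F:ban} it suffices to treat $f=\phi_F^1$ with $F$ supported in some $U\in\cU$. The isotopies $[\phi_F^t,v_n]$ tend to $\Id$ uniformly in $t$. They are generated by
\[F_t-F_t\circ\phi_F^t\circ v_n^{-1}\circ(\phi_F^t)^{-1}.\]
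These functions tend uniformly to $0$, and for large $n$ they are supported in a fixed compact subset of $U$. So $[f,v]\in\cH(U)$.

For (ii), Lemma \ref{l:C0} writes any element of $\cN(S)$ as a product of elements of groups $\cN(B_i)$, where the $B_i\subset S$ are discs of area less than $\Area(B)$. By \ref{F:moser}, each factor is conjugate by a fixed element of $\Ham(S)$ to an element of $\cN(B)$. Now apply (i).
\end{proof}

\subsection{Cutting along circles}

Let $S$ be the interior of a compact connected subsurface. Take a Morse function on this subsurface which has distinct critical values and is constant and regular on the boundary. Cut along finitely many regular levels, so that each of the resulting slabs contains at most one critical point. Thicken the level circles to disjoint thin open annuli. Let $U$, respectively $V$, be the union of these annuli and of the slabs of even, respectively odd, index.

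Then $S=U\cup V$, and $U\cap V$ is the union of the annuli. Each component of $U$ or $V$ is a disc, an annulus or a pair of pants. By taking enough levels, we can make the areas of these components as small as we wish.

\begin{prop}\label{p:cut}
We have $\cH(S)\subset\cW(U)\,\cW(V)$.
\end{prop}

\begin{proof}
Let $f_n=\phi^1_{H_n}$, where the $H_n$ have a common compact support in $S$, $\|H_n\|\to0$ and $\delta_n:=\max_t|\phi^t_{H_n}|\to0$. Throughout, $n$ is large.

In each annulus of $U\cap V$, fix a closed neighborhood $A=S^1\times[0,10]$ of the core circle, on which $\omega$ is a constant multiple of the product form. Let $y$ be the second coordinate, chosen to increase towards $S\setminus U$. Let $\chi:S\to[0,1]$ be a smooth function which is locally constant outside the bands $\{6\leqslant y\leqslant7\}$, equal to $1$ on $S\setminus V$ and equal to $0$ on $S\setminus U$. Let $\psi_n^t$ be the flow of $\chi H_n$, and put $\psi_n=\psi_n^1$.

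At points whose distance to $\supp(1-\chi)$ exceeds $\delta_n$, we have $\psi_n^t=\phi^t_{H_n}$ for all $t$. Hence the Hamiltonians $((1-\chi)H_n)\circ\psi_n^t$, which generate $\psi_n^{-1}f_n$, are supported in a fixed compact subset of $V$. Their norms tend to $0$, as do those of the $\chi H_n$. What is missing is that $\psi_n$ need not tend to $\Id$ near the bands.

We will construct maps $c_n$, generated by Hamiltonians supported in the annuli $A$ and of norm tending to $0$, such that
\begin{equation}\label{e:close}
|\psi_nc_n^{-1}|\to0 .
\end{equation}
The factorization $f_n=(\psi_nc_n^{-1})\,(c_n\psi_n^{-1}f_n)$ then proves the proposition. Outside the annuli $A$, the map $\psi_n$ agrees locally with $f_n$ or with $\Id$. So it suffices to construct $c_n$ on one annulus $A$.

\smallskip
\emph{Step 1: passing to a sphere.} Collapse the circles $\{y=0\}$ and $\{y=10\}$ to points $q_-$ and $q_+$. We obtain a standard symplectic sphere $\hat A$ with height function $y$. As in Kirby's torus trick \cite{Kir}, the purpose is to confine the uncontrolled part of a construction to a neighborhood of a point.

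Choose $\eta_n\to0$ with $\delta_n/\eta_n\to0$. Choose functions $\chi_n:\hat A\to[0,1]$ equal to $0$ for $y\leqslant\eta_n$ and to $\chi$ for $y\geqslant2\eta_n$. Let $w_n\in\Ham(\hat A)$ be the time-one map of $\chi_nH_n$.

Under $\psi_n^t$, the circle $\{y=3\eta_n\}$ stays in $\{2\eta_n<y<4\eta_n\}$, and the region $\{y\geqslant7\}$ is fixed. So trajectories starting in $\{y\geqslant3\eta_n\}$ stay in the region where $\chi_n=\chi$. It follows that $w_n=\psi_n$ on $\{y\geqslant3\eta_n\}$, and that $w_n$ maps the cap $\{y\leqslant3\eta_n\}$ into $\{y\leqslant4\eta_n\}$. In particular $w_n\to\Id$ uniformly on the cap $\{y\leqslant5\}$, for the metric of $\hat A$.

\smallskip
\emph{Step 2: clearing the cap.} By \ref{F:ext}, there is $e\in\cN(\hat A)$, supported in $\{y\leqslant4\}$, with $e_n=w_n$ on $\{y\leqslant2\}$. Apply Lemma \ref{l:sweep}(ii) to the surface $\hat A$ and a disc $B\subset\{3<y<4\}$. This gives $e=kz$ with $k\in\cH(\hat A)$ and $z\in\cN(B)$. Put
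\[c_n':=k_n^{-1}w_n=z_ne_n^{-1}w_n .\]
The first expression shows that $c_n'$ is generated on $\hat A$ by Hamiltonians of norm tending to $0$. The second shows that $c_n'$ is the identity on $\{y\leqslant2\}$ and on $\{y\geqslant7\}$.

The uniform distance between $c_n'$ and $\psi_n$ on $A$, measured with $d$, tends to $0$. Indeed, on $\{y\leqslant2\}$ we have $c_n'=\Id$ and $\psi_n=f_n$. On $\{y\geqslant2\}$ we have $c_n'=z_ne_n^{-1}\psi_n$, and $\psi_n$ maps this set into $\{y\geqslant1\}$. There $z_ne_n^{-1}\to\Id$ uniformly for $d$ too, because this map is the identity for $y\geqslant4$.

\smallskip
\emph{Step 3: returning to the annulus.} By Theorem \ref{thm:puncture}, $c_n'=\phi^1_{H'_n}$, where $\|H_n'\|\to0$ and $H_n'$ is constant near each pole at each time. Subtracting a function of time, we may assume that $H'_n$ vanishes near $q_-$. Let $\kappa_n(t)$ be its value near $q_+$.

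Fix a function $h(y)$ equal to $0$ near $q_-$ and to $1$ near $q_+$. The flow $\rho_n^t$ of $-\kappa_n(t)h$ tends to $\Id$, since $\int|\kappa_n|\,dt\to0$. The map $c_n:=\rho_n^1c_n'$ is generated by $-\kappa_nh+H_n'\circ(\rho_n^t)^{-1}$. This Hamiltonian vanishes near both poles and its norm tends to $0$. Since $|c_n(c_n')^{-1}|\to0$, we obtain \eqref{e:close}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:control}}

Let $S\supset K$ be the interior of a compact connected subsurface of the interior of $\Sigma$; if $\Sigma$ is closed, take $S=\Sigma$. Choose discs $B_i$ contained in members of the given cover, and compact sets $K_i\subset B_i$, $1\leqslant i\leqslant m$, such that the sets $U_i:=S\cap\operatorname{int}K_i$ are non-empty and cover $S$. From now on, $\cU=\{U_1,\dots,U_m\}$. We claim that, for every disc $B\subset S$,
\begin{equation}\label{e:key}
\cH(S)\subset\cH_\cU\,\cW(B).
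\end{equation}

The right-hand side is a group. By Proposition \ref{p:cut}, it is enough to show that it contains $\cW(P)$ whenever $P\subset S$ is the interior of a compact connected planar surface of area less than $\Area(B)$.

Let $v\in\cW(P)$, and choose a disc $B'\subset P$. Lemma \ref{l:sweep}(ii), applied to $P$ and its cover by the $U_i\cap P$, gives $v=hz$ with $h\in\cH_\cU\cap\cH(P)$ and $z\in\cN(B')$. Then $z=h^{-1}v$ lies in $\cW(P)$. Choose a symplectic embedding $e:P\to B$. Transporting Hamiltonians by $e$ shows that $eze^{-1}\in\cW(B)$. On the other hand, the $z_n$ are supported in a compact subset of the disc $B'$. So by \ref{F:moser}, $eze^{-1}=fzf^{-1}$ for some $f\in\Ham(S)$. By Lemma \ref{l:sweep}(i),
\[v\equiv z\equiv eze^{-1}\quad\text{modulo }\cH_\cU,\]
which proves \eqref{e:key}.

Suppose now that the conclusion of the theorem fails for some $\eps$. Then there is a sequence $f_n\in\Ham_K$ with $\|f_n\|_K\to0$, none of whose terms has the required factorization. It belongs to $\cH(S)$. Take a disc $B\subset U_m$ of diameter less than $\eps/2$. By \eqref{e:key} and the normality of the groups $\cH(U_i)$,
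\[f_n=h_{1,n}\cdots h_{m,n}\,w_n,\qquad h_i\in\cH(U_i),\quad w\in\cW(B).\]
We have $\|h_{i,n}\|_{K_i}\to0$. Any isotopy supported in $B$ moves points by less than $\eps/2$, so $\limsup\|h_{m,n}w_n\|_{K_m}\leqslant\eps/2$. For large $n$ this is a factorization of the required kind, a contradiction. \qed

\section{Abelianizations and normal subgroups}\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:frag}}

Let $g\in\Hameo_K$, let $H_n$ be as in the definition, and put $g_n=\phi^1_{H_n}$. The isotopy $(\phi^t_{H_n})^{-1}\phi^t_{H_{n'}}$ is generated by $(H_{n'}-H_n)\circ\phi^t_{H_n}$, and it tends uniformly to $\Id$ as $n,n'\to\infty$. So $\|g_n^{-1}g_{n'}\|_K\to0$. The family $(g_n)$ is equicontinuous, so conjugating by $g_n$ gives $\|g_{n'}g_n^{-1}\|_K\to0$ as well.

Take $B_i$ and $K_i$ from Theorem \ref{thm:control}, and compact neighborhoods $K_i'\subset B_i$ of the $K_i$. For $n_0$ large, Lemma \ref{l:limit} applies to the sequence $(g_{n_0}^{-1}g_n)_{n\geqslant n_0}$. Hence $g_{n_0}^{-1}g$ is a product of elements of the groups $\Hameo(B_i)$. The smooth factor $g_{n_0}$ is fragmented by \ref{F:ban}. \qed

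\subsection{Proof of Theorem \ref{thm:ab}}

We begin with a gluing statement for homomorphisms.

\begin{prop}\label{p:glue}
Let $S=U\cup V$ be a connected union of two open sets, and let $Q$ be an abelian group. Consider homomorphisms
\[\alpha:\bHam(U)\to Q,\qquad\beta:\bHam(V)\to Q,\qquad\gamma:\Ham(S)\to Q.\]
Assume that $\alpha=\beta$ on $\bHam(U)\cap\bHam(V)$, that $\alpha=\gamma$ on $\Ham(U)$, and that $\beta=\gamma$ on $\Ham(V)$. Then the three have a common extension to a homomorphism $\Phi:\bHam(S)\to Q$.
\end{prop}

\begin{proof}
Let $\bN$ be the group of sequences which tend to $\Id$ and lie in $\bHam_K$ for some compact $K\subset S$. For an open set $O\subset S$, let $\bN_O$ be the subgroup generated by the sequences supported in a fixed compact subset of a disc in $O$. It is normal in $\bN$. By Corollary \ref{c:C0}, $\bN=\bN_O\bN_{O'}$ whenever $S=O\cup O'$. Let $Q^*$ be the group of sequences in $Q$, modulo those which are eventually zero. We apply $\alpha$, $\beta$ and $\gamma$ to sequences termwise.

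Let $u$ be an element of $\bN_U$ or a constant sequence in $\bHam(U)$, and let $L\subset U$ be a compact set containing the supports of its terms. Write any $v\in\bN$ as $v'v''$ with $v'\in\bN_U$ and $v''\in\bN_{S\setminus L}$. Since $v''$ commutes with $u$,
\begin{equation}\label{e:comm}
[u,v]=[u,v']\in\bN_U\qquad\text{and}\qquad\alpha([u,v])=0 .
\end{equation}
The same holds with $V$ and $\beta$ in place of $U$ and $\alpha$.

Define $\Psi:\bN\to Q^*$ by $\Psi(uv)=\alpha(u)+\beta(v)$ for $u\in\bN_U$ and $v\in\bN_V$. This is well defined because $\alpha=\beta$ on the intersection of their domains. It is a homomorphism by \eqref{e:comm} and the identity
\[u_1v_1u_2v_2=\big(u_1[u_2,v_1]^{-1}u_2\big)(v_1v_2).\]
Again by \eqref{e:comm}, $\Psi$ is invariant under conjugation by $\bHam(U)$ and $\bHam(V)$, and hence by the group $\bHam(S)$ which they generate. By Lemma \ref{l:C0}, $\Psi=\gamma$ on $\cN(S)$.

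Given $g\in\bHam(S)$, choose a compact $K\subset S$ and $g_n\in\Ham_K$ tending to $g$. Put
\[\Phi(g):=\Psi\big((gg_n^{-1})_n\big)+(\gamma(g_n))_n\in Q^*.\]
Since $\Psi=\gamma$ on $\cN(S)$, this does not depend on the choice of $(g_n)$. Replacing $(g_n)$ by $(g_{n+1})$ shows that $\Phi(g)$ is invariant under the shift. So it is eventually constant, and we regard it as an element of $Q$.

The identity $gh(g_nh_n)^{-1}=g(hh_n^{-1})g^{-1}\cdot gg_n^{-1}$ shows that $\Phi$ is a homomorphism. It clearly extends $\gamma$. If $g\in\bHam(B)$ for a disc $B\subset U$, choosing the $g_n$ in $\Ham(B)$ gives $\Phi(g)=\alpha(g)$. Such elements generate $\bHam(U)$, so $\Phi$ extends $\alpha$, and likewise $\beta$.
\end{proof}

Put $\mathcal A:=\bHam(D)^{\ab}$. By \ref{F:ban} there is a homomorphism $\iota:\R\to\mathcal A$ with $\iota(\Cal f)=[f]$ for $f\in\Ham(D)$. By \ref{F:hameo} and \eqref{e:incl}, $\iota$ is injective and
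\begin{equation}\label{e:split}
\Hameo(D)^{\ab}=\iota(\R)\oplus\Gamma(D)^{\ab}.
\end{equation}

Call a disc $B\subset\Sigma$ \emph{small} if $\Area(B)<\Area(D)$. A symplectic embedding $e:B\to D$ then defines a homomorphism
\[\kappa_B:\bHam(B)\to\mathcal A,\qquad f\mapsto[efe^{-1}],\]
which by \ref{F:moser} does not depend on $e$. Say that a homomorphism from $\bHam(U)$ to $\mathcal A$, or to $\mathcal A/\iota(\R)$, is \emph{standard} if it is given by $\kappa_B$ on every small disc $B\subset U$.

By Corollary \ref{c:C0}, it suffices to check this on the small discs contained in members of an open cover of $U$. For the same reason, two standard homomorphisms agree on $\bHam(O)$ for any open set $O$ contained in both domains. If $U$ is not a closed surface, \ref{F:ban} shows that a standard homomorphism restricts to $\iota\circ\Cal$ on $\Ham(U)$. We construct standard homomorphisms in three steps.

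\smallskip
\emph{Discs.} A disc of area $a$ is a union $U\cup V$ of two discs of area $2a/3$ whose intersection is a disc. Suppose that $U$ and $V$ have standard homomorphisms to $\mathcal A$. By \ref{F:fathi}, $\bHam(U)\cap\bHam(V)=\bHam(U\cap V)$, and there the two agree. Proposition \ref{p:glue}, with $\gamma=\iota\circ\Cal$, gives a standard homomorphism for $U\cup V$. Starting from small discs, we reach all discs by induction.

\smallskip
\emph{Surfaces with boundary.} Let $S$ be the interior of a compact connected surface with non-empty boundary. Let $U$ be the complement of a system of disjoint arcs cutting $S$ into a disc, and let $V$ be a union of disjoint open strips around the arcs. Then $U$, $V$ and $U\cap V$ are finite disjoint unions of discs. The same argument gives a standard homomorphism $\bHam(S)\to\mathcal A$.

\smallskip
\emph{Closed surfaces.} Write $\Sigma=U\cup V$, where $U$ is the complement of a smooth closed disc, $V$ is a disc and $U\cap V$ is an annulus. Let $\alpha$ and $\beta$ be the standard homomorphisms of $U$ and $V$ with values in $\mathcal A/\iota(\R)$, and let $\gamma=0$. By \ref{F:fathi}, any $u\in\bHam(U)\cap\bHam(V)$ equals $su'$, where $u'\in\bHam(U\cap V)$ and $s$ is smooth. Then $s$ lies in $\Ham(U)\cap\Ham(V)$, so $\alpha(u)=\alpha(u')=\beta(u')=\beta(u)$. Proposition \ref{p:glue} gives a standard homomorphism $\bHam(\Sigma)\to\mathcal A/\iota(\R)$.

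\smallskip
Now let $j:\mathcal A\to\bHam(\Sigma)^{\ab}$ be induced by the inclusion. By Corollary \ref{c:C0}, $\bHam(\Sigma)$ is generated by maps supported in small discs, and by \ref{F:moser} each of these is conjugate into $\bHam(D)$. So $j$ is onto.

If $\partial\Sigma\neq\emptyset$, the standard homomorphism of $\Sigma$ is a left inverse of $j$. If $\Sigma$ is closed, $j$ vanishes on $\iota(\R)$ because $\Ham(\Sigma)$ is perfect, and the standard homomorphism is a left inverse of the induced map on $\mathcal A/\iota(\R)$. This proves (i) and (ii) for $\bHam$.

In the same way, Theorem \ref{thm:frag} and \ref{F:moser} give
\[j\big(\Hameo(D)^{\ab}\big)=\Hameo(\Sigma)^{\ab},\]
where we use the inclusions \eqref{e:incl}. Since $\Ker j\subset\iota(\R)\subset\Hameo(D)^{\ab}$, statements (i) and (ii) for $\Hameo$ follow. We also get $j^{-1}(\Hameo(\Sigma)^{\ab})=\Hameo(D)^{\ab}$. As $\Hameo$ contains the commutator subgroup of $\bHam$, both for $D$ and for $\Sigma$, this proves (iii). \qed

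\subsection{Proof of Theorem \ref{thm:main}}

If $\partial\Sigma\ne\emptyset$, the isomorphism $\Hameo(D)^{\ab}\to\Hameo(\Sigma)^{\ab}$ commutes with $\Cal$. It therefore restricts to an isomorphism $\Gamma(D)^{\ab}\to\Gamma(\Sigma)^{\ab}$. If $\Sigma$ is closed, the same conclusion follows from Theorem \ref{thm:ab}(ii) and \eqref{e:split}.

By Lemma \ref{l:higman} and the remarks after it, the non-trivial normal subgroups of $\Gamma(\Sigma)$ and of $\Gamma(D)$ are exactly the preimages of the subgroups of their abelianizations. If $N\subset\Gamma(\Sigma)$ is the preimage of a subgroup, then $N\cap\Gamma(D)$ is the preimage of the corresponding subgroup of $\Gamma(D)^{\ab}$. This gives both the bijection and the isomorphism of quotients. \qed

\section{Puncturing the sphere}\label{s:puncture}

It remains to prove Theorem \ref{thm:puncture}. Following Polterovich \cite{Pol}, we regard a short Hamiltonian path as a connection of small curvature. Gromov's theory \cite{Gr} provides sections which are almost flat on average, and we modify the connection so that it becomes trivial near them.

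\subsection{Hamiltonian connections}

Let $X$ be a surface, and let $\tau$ be a closed $2$-form on $X\times S^2$ which restricts to $\omega$ on the fibers. The $\tau$-orthogonal complement of the fibers is a horizontal distribution. The restriction of $\tau$ to it is the \emph{curvature}, a $2$-form on $X$ depending on the point of the fiber. A \emph{gauge transformation} is a map $(b,x)\mapsto(b,g_b(x))$ with $g_b\in\Ham(S^2)$. Pulling back by it composes the curvature with $g_b$.

If $X$ is a disc or an annulus, then $\tau-\omega$ is exact. Since $H^1(S^2)=0$, it has a primitive which vanishes on vertical vectors. On $X=[0,1]\times S^1$, with coordinates $(s,t)$ and $S^1=\R/\mathbb Z$, we thus have
\[\tau=\omega+d(F\,ds+G\,dt).\]
The horizontal lifts of $\partial_s$ and $\partial_t$ are $\partial_s+X_F$ and $\partial_t+X_G$. The curvature is $R\,ds\wedge dt$, where
\begin{equation}\label{e:curv}
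R=\partial_sG-\partial_tF-\{F,G\}
\end{equation}
and the bracket is defined on each fiber by $dF\wedge dG=\{F,G\}\,\omega$.

\begin{lemma}\label{l:hol}
Suppose that $G=0$ for $s=0$, and let $\psi$ be the time-one map of $G(1,\cdot,\cdot)$. For each $t$, let $s\mapsto p_{s,t}$ be the flow of $F(\cdot,t,\cdot)$. Then $p_{1,0}^{-1}\,\psi\,p_{1,0}$ is the time-one map of the Hamiltonian
\[L_t(x)=\int_0^1R(s,t,p_{s,t}(x))\,ds .\]
\end{lemma}

\begin{proof}
Apply the gauge transformation $p_{s,t}$, and let $F'$, $G'$ be the new coefficients. Now $\partial_s$ is horizontal, so $F'$ is constant on fibers. So is $G'$ for $s=0$. By \eqref{e:curv}, $\partial_sG'-R\circ p_{s,t}$ is constant on fibers, and hence so is $G'(1,t,\cdot)-L_t$. The time-one map of $G'(1,\cdot,\cdot)$ is the holonomy along $\{s=1\}$ in the new gauge, which is $p_{1,0}^{-1}\psi p_{1,0}$.
\end{proof}

\subsection{Holomorphic sections}

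Shrinking $U_\pm$, we identify them symplectically with Euclidean discs of radius $\rho$ centered at $q_\pm$, whose closures lie in the original discs. Let $q_\pm'\in U_\pm$ be points at distance $\rho/2$ from the centers, and put $\mathcal Q=\{q_+,q_+',q_-,q_-'\}$. Set $c=25\eps$ and $r=\sqrt c$. We take $\eps_0$ so small that $c<\Area(S^2)$ and $12r<\rho$.

Reparametrizing time, we may assume that $H_t=0$ for $t$ near $0$ and $1$, and that $|H|\leqslant2\eps$ everywhere. We regard $H$ as periodic in $t$ and write $\phi^t=\phi_H^t$. For $x\in U_\pm$, the trajectory $\phi^t(x)$ is a smooth loop.

Let $Z=(\R\times S^1)\cup\{\pm\infty\}$ be the Riemann sphere, with holomorphic coordinate $s+it$ on the cylinder. Choose a function $\beta(s)$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, monotone on each of the two remaining intervals, with $|\beta'|\leqslant2$. Choose an area form $\nu$ on $Z$, of total area $c$, with $\nu\geqslant5\eps\,ds\wedge dt$ for $|s|\leqslant2$. On $Z\times S^2$ put
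\[\tau=\omega+d(\beta H_t\,dt),\qquad\Omega=\tau+\nu .\]
The curvature of $\tau$ is $\beta'H_t\,ds\wedge dt$, which is smaller than $\nu$ in absolute value. So $\Omega$ is symplectic, and scaling $H$ to $0$ deforms it to the product form $\omega+\nu$ through symplectic forms.

Choose $\omega$-compatible complex structures $j_b$ on the fibers such that, for $b=(s,t)$ with $|s|\leqslant1$, the restriction of $j_b$ to $\phi^t(U_\pm)$ is the image of the Euclidean structure under $\phi^t$. Let $J$ equal $j_b$ on the vertical planes, and the lift of the complex structure of $Z$ on the horizontal planes. Then $J$ is $\Omega$-compatible and the projection to $Z$ is holomorphic.

The Gromov--Witten invariant counting spheres in the class $E=[Z\times\mathrm{pt}]$ through one point equals $1$, as it does for the product form. By Gromov compactness, every point lies on a stable $J$-holomorphic curve of genus $0$ in the class $E$; see \cite{Gr} and \cite[Chapters 5 and 7]{MS}. One component of this curve is a section. Any other non-constant component would cover a fiber, which is impossible because $\Omega(E)=c<\Area(S^2)$.

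Thus for each $q\in\mathcal Q$ there is a $J$-holomorphic section $\sigma_q(b)=(b,u_q(b))$ in the class $E$ with $u_q(0,0)=q$. These four sections are distinct and $E\cdot E=0$, so they are pairwise disjoint by positivity of intersections. Since $\sigma_q^*\Omega\geqslant0$,
\begin{equation}\label{e:L1}
\int_Z|\sigma_q^*\tau|\leqslant\int_Z\sigma_q^*\Omega+\int_Z\nu=2c .
\end{equation}

\begin{lemma}\label{l:neck}
For $|s|\leqslant1/2$ we have $u_q(s,t)=\phi^t(v(s,t))$, where $v$ is a holomorphic function with values in the Euclidean disc of radius $3r$ around $q$.
\end{lemma}

\begin{proof}
Let $U$ be the disc $U_\pm$ containing $q$. The map $(s,t,x)\mapsto(s,t,\phi^t(x))$ embeds $(-1,1)\times S^1\times U$ in $Z\times S^2$. It pulls back $\tau$ to $\omega$, and $J$ to the product complex structure. The preimage of $\sigma_q(Z)$ is a closed complex curve $Y$ in this product. It is the graph of a holomorphic function $v$ defined on an open subset of the cylinder, and $v(0,0)=q$.

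Give the product the flat K\"ahler form $r^2\,ds\wedge dt+\omega$. Since $\int_Y\omega\leqslant\int_Z\sigma_q^*\Omega=r^2$, the area of $Y$ is at most $3r^2$. Consider an open ball of radius $r/2$ centered at a point of $Y$ with $|s|\leqslant1/2$ and $|v-q|\leqslant3r$. It is an embedded Euclidean ball. By Lelong's inequality, it contains a part of $Y$ of area at least $\pi r^2/4$.

If the lemma were false, following a path from $(0,0)$ in $\{|s|\leqslant1/2\}$ would give four points of $Y$ at which $|v-q|$ equals $0$, $r$, $2r$ and $3r$. The four corresponding balls are disjoint, so $Y$ would have area at least $\pi r^2>3r^2$.
\end{proof}

By the Cauchy estimates, $|v'|\leqslant12r$ for $|s|\leqslant1/4$. Fix a function $\zeta(s)$ with values in $[0,1]$, equal to $1$ for $s\leqslant0$ and to $0$ for $s\geqslant1/8$. For $0\leqslant s\leqslant1/4$, replace $v$ by $q+\zeta(s)(v-q)$, whose differential is $O(r)$. We obtain four smooth sections over the disc
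\[\Delta=\{-\infty\}\cup\{s\leqslant1/4\},\]
which we still denote by $\sigma_q$ and $u_q$. They are disjoint, because the discs of radius $3r$ around the points of $\mathcal Q$ are. On $\partial\Delta$ we have $u_q(s,t)=\phi^t(q)$. By \eqref{e:L1}, there is a constant $C_1$, depending only on $\zeta$, such that
\begin{equation}\label{e:L1bis}
\int_\Delta|\sigma_q^*\tau|\leqslant C_1\eps .
\end{equation}

\subsection{Straightening the sections}

The sections through $q_\pm'$ are used only in the following lemma, to control the framings.

\begin{lemma}\label{l:gauge}
There is a smooth family $g_b\in\Ham(S^2)$, $b\in\Delta$, such that $g_b(q_\pm)=u_{q_\pm}(b)$ for all $b$, and $g_b=\phi^t$ on fixed neighborhoods of $q_\pm$ for $b=(1/4,t)\in\partial\Delta$.
\end{lemma}

\begin{proof}
For distinct points $p,p',p''\in S^2$, let $\xi(p,p',p'')\in T_pS^2$ be the derivative at $0$ of the M\"obius transformation sending $(0,1,\infty)$ to $(p,p',p'')$. This vector is non-zero. When $p'$ tends to $p$ and $p''$ stays away, its direction approaches that from $p$ to $p'$.

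Thus $\xi(u_{q_+},u_{q_+'},u_{q_-})$ is a nowhere vanishing section of $u_{q_+}^*TS^2$ over $\Delta$. On the boundary it equals $\xi(\phi^tq_+,\phi^tq_+',\phi^tq_-)$. All points of $U_+$ have closed trajectories, so we may slide $q_+'$ radially to $q_+$. This gives a homotopy of nowhere vanishing boundary sections, ending at $d\phi^t(q_+)(q_+'-q_+)$. Since $\mathrm{SL}_2(\R)$ retracts onto $\mathrm{SO}(2)$, the symplectic framing $d\phi^t(q_+)$ extends from $\partial\Delta$ to $\Delta$. The same argument applies at $q_-$.

Choose a smooth family of Darboux charts centered at $u_{q_\pm}(b)$ which induce these framings. On $\partial\Delta$, they differ from $\phi^t$ by a loop of symplectic germs tangent to the identity, and this loop is contracted by rescaling. So we can arrange that the charts agree with $\phi^t$ on $\partial\Delta$. After shrinking their domains, we have a family, parametrized by $\Delta$, of symplectic embeddings of two disjoint discs around $q_\pm$. Extend the embedding at the center of $\Delta$ to an area-preserving diffeomorphism of $S^2$, which is automatically Hamiltonian. Hamiltonian isotopy extension along the rays of $\Delta$ then gives $g_b$.
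\end{proof}

\subsection{Flattening the connection}

Restrict $\tau$ to $\Delta\times S^2$, pull it back by the gauge transformation $g_b$, and choose a primitive of $\tau-\omega$ vanishing on vertical vectors. From now on, $(s,t)\in[0,1]\times S^1$ are polar coordinates on $\Delta$, with the same angle $t$ as before. We obtain a form $\omega+d(F\,ds+G\,dt)$ with $G=0$ for $s=0$. Put $P=\partial_sG-\partial_tF$, and let $R=P-\{F,G\}$ be the curvature. We record three properties.
\begin{itemize}
\item By gauge invariance and the monotonicity of $\beta$ on $[-2,-1]$, we have $\iint\max|R|\,ds\,dt\leqslant\|H\|<\eps$.
\item The sections $\sigma_{q_\pm}$ have become the constant sections $q_\pm$. So \eqref{e:L1bis} gives $\iint|P(s,t,q_\pm)|\,ds\,dt\leqslant C_1\eps$.
\item The flow of $G(1,\cdot,\cdot)$ is $g_{(1,t)}^{-1}\phi^tg_{(1,0)}$, which is the identity near $q_\pm$. So $G(1,t,\cdot)$ is constant near $q_\pm$. Its time-one map is $g^{-1}\phi^1g$, where $g:=g_{(1,0)}$ is the identity near $q_\pm$.
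\end{itemize}

For small $\eta>0$, let $\theta:S^2\to S^2$ be the identity outside the discs of radius $\eta$ around $q_\pm$, and let it be given in each of them by $z\mapsto\ell(|z|)\,z/|z|$. Here $\ell$ is a smooth function which vanishes near $0$, equals the identity near $\eta$, and satisfies $0\leqslant\ell(u)\leqslant u$ and $0\leqslant\ell'\leqslant2$. Then $\theta$ is smooth and is constant near $q_\pm$. Moreover $\theta^*\omega=\lambda\omega$, where $0\leqslant\lambda\leqslant2$ and $\lambda=1$ outside the two discs.

Put $\tilde F=F\circ\theta$ and $\tilde G=G\circ\theta$. We have $\{\tilde F,\tilde G\}=\lambda\,\{F,G\}\circ\theta$. By \eqref{e:curv}, the curvature of the new connection is
\[\tilde R=\lambda\,(R\circ\theta)+(1-\lambda)\,(P\circ\theta).\]
The second term is supported in the two discs of radius $\eta$. The smooth function $P$ does not depend on $\eta$, so for $\eta$ small enough
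\[\iint\max|\tilde R|\,ds\,dt\leqslant(3+2C_1)\,\eps .\]
For small $\eta$ we also have $\tilde G=G$ on $\{s=1\}$, by the third property above.

Apply Lemma \ref{l:hol} to $\tilde F$ and $\tilde G$. It gives a Hamiltonian $L$ with $\|L\|\leqslant(3+2C_1)\eps$ and
\[\phi^1=(gp_{1,0})\,\phi_L^1\,(gp_{1,0})^{-1}.\]
On fixed neighborhoods of $q_+$ and $q_-$, the functions $\tilde F$ and $\tilde G$ are constant in the fiber variable. Hence on these neighborhoods $p_{s,t}$ is the identity and $L_t$ is constant. Since $gp_{1,0}$ is the identity near $q_\pm$, the Hamiltonian $H'=L\circ(gp_{1,0})^{-1}$ has all the required properties. This proves Theorem \ref{thm:puncture}. \qed

\end{document}
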